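\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exa}{Example}

\newcommand{\stab}{\operatorname{stab}}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\gb}{\overline{g}}
\newcommand{\scalar}[2]{\langle #1 \,|\, #2 \rangle}

\title[Exact stabilization thresholds]{Exact stabilization thresholds for the Kronecker product of Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briand, Orellana and Rosas found the degree at which a Kronecker product of two Schur functions becomes stable when the first rows grow. We strengthen their theorem by finding, in closed form and for every $r$, the degree at which the terms of depth $r$ become stable. For a single coefficient we give an upper bound that improves those of Brion, Vallejo, Briand--Orellana--Rosas and Pelletier, and that is the exact threshold when the second rows are long. We also find the exact threshold for almost all triples of partitions of a large integer, and show that computing it for all triples is NP-hard.
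\end{abstract}

\maketitle

\section*{Introduction}

The Kronecker coefficients are the tensor product multiplicities of the symmetric groups, or equivalently the structure constants of the Kronecker product $*$ of Schur functions. One of the few properties known to hold for all of them is the stability found by Murnaghan \cite{Murnaghan}. For a partition $\alpha$, write $\alpha[n]=(n-|\alpha|,\alpha_1,\alpha_2,\ldots)$. Then the coefficient of $s_{\gamma[n]}$ in $s_{\alpha[n]}*s_{\beta[n]}$ is eventually independent of $n$. For instance, when $\alpha=\beta=(1,1)$,
\begin{align*}
s_{111}*s_{111}&=s_3,\\
s_{211}*s_{211}&=s_4+s_{31}+(s_{22}+s_{211}),\\
s_{311}*s_{311}&=s_5+s_{41}+(2s_{32}+s_{311})+(2s_{221}+s_{2111})+s_{11111},\\
s_{411}*s_{411}&=s_6+s_{51}+(2s_{42}+s_{411})+(s_{33}+2s_{321}+s_{3111})\\
&\qquad+(s_{222}+s_{2211}+s_{21111}),
\end{align*}
and after this only the first parts change. The main theorem of Briand, Orellana and Rosas \cite[Theorem 1.2]{BOR} says that the whole expansion becomes stable exactly at
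\begin{equation}\label{eq:BOR}
\stab(\alpha,\beta)=|\alpha|+|\beta|+\alpha_1+\beta_1 .
\end{equation}

This formula detects only the slowest terms. In the example we grouped the terms $s_{\gamma[n]}$ by their \emph{depth} $|\gamma|$, and the five groups settle at $n=3,4,5,6,6$. We prove that, for all $\alpha$ and $\beta$, the terms of depth $r$ settle exactly at
\[
\min\big(\,r+|\alpha\cap\beta|+\max(\alpha_1,\beta_1),\ \ |\alpha|+|\beta|+\alpha_1+\beta_1\,\big).
\]

The finest question concerns the threshold $\stab(\alpha,\beta,\gamma)$ of a single coefficient. Upper bounds were given by Brion \cite{Brion}, Vallejo \cite{Vallejo}, Briand, Orellana and Rosas \cite{BOR}, and later by Pelletier \cite{Pelletier}, who used geometric invariant theory. To our knowledge, exact values were available only for special families, such as hooks and two-row shapes (see \cite[Section 5]{BOR}). We determine $\stab(\alpha,\beta,\gamma)$ for arbitrary shapes when the first rows of $\alpha,\beta,\gamma$ are long enough. The resulting expression is an upper bound in general, and is at least as good as each of the bounds just mentioned. We deduce that the second bound of \cite{BOR} is an equality for almost all triples. We do not obtain a closed formula valid for every triple, and we show that no efficiently computable one exists unless $\mathrm{P}=\mathrm{NP}$.

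Section \ref{sec:main} states the results. Section \ref{sec:inc} contains two formulas for the difference between consecutive coefficients, on which the rest is based. Section \ref{sec:product} treats the product depth by depth. Section \ref{sec:NL} gives a positivity criterion for Newell--Littlewood numbers. Section \ref{sec:coeff} treats single coefficients, and ends with a comparison with the earlier bounds.

\section{Preliminaries and Main Results}\label{sec:main}

Our notation for partitions and symmetric functions follows \cite{Macdonald}. Thus $\lambda+\mu$ and $\lambda\cap\mu$ are the partwise sum and minimum, $\lambda\cup\mu$ collects the parts of both partitions, and $\lambda'$ is the conjugate. As in \cite{BOR}, we put
\[
\bar\lambda=(\lambda_2,\lambda_3,\ldots),\qquad
\lambda^{\dagger i}=(\lambda_1+1,\ldots,\lambda_{i-1}+1,\lambda_{i+1},\lambda_{i+2},\ldots),
\]
so that $\lambda^{\dagger1}=\bar\lambda$. We abbreviate $\|\lambda\|=|\lambda|+\lambda_1$. The Kronecker coefficients are $g(\lambda,\mu,\nu)=\scalar{s_\lambda*s_\mu}{s_\nu}$.

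Schur functions indexed by arbitrary integer sequences are defined by the Jacobi--Trudi determinant. For partitions $\alpha,\beta,\gamma$ and any integer $n$, set
\[
g_n=\scalar{s_{\alpha[n]}*s_{\beta[n]}}{s_{\gamma[n]}},\qquad
\Delta_n=\Delta_n(\alpha,\beta,\gamma)=g_n-g_{n-1},
\]
\[
n_0=\max(\|\alpha\|,\|\beta\|,\|\gamma\|),\qquad S=\|\alpha\|+\|\beta\|+\|\gamma\| .
\]
The three sequences $\alpha[n],\beta[n],\gamma[n]$ are partitions exactly when $n\geq n_0$. We have $g_{n_0-1}=0$, because a Schur function vanishes when its first index is one less than its second. Brion \cite{Brion} proved that $\Delta_n\geq0$ for $n\geq n_0$. The limit of $g_n$ is the \emph{reduced Kronecker coefficient} $\gb(\alpha,\beta,\gamma)$, and $\stab(\alpha,\beta,\gamma)$ is the least $n\geq n_0$ from which $g_n$ equals this limit. If the limit is zero, the threshold is $n_0$. Otherwise
\begin{equation}\label{eq:last}
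\stab(\alpha,\beta,\gamma)=\max\{n\geq n_0 : \Delta_n>0\}.
\end{equation}

For fixed $\alpha$ and $\beta$, put
\[
N=\|\alpha\|+\|\beta\|,\quad L=|\alpha\cap\beta|+\max(\alpha_1,\beta_1),\quad r_0=\max(|\alpha|,|\beta|)-|\alpha\cap\beta| .
\]
If $\gb(\alpha,\beta,\gamma)>0$, then $r_0\leq|\gamma|\leq|\alpha|+|\beta|$ by \cite[Theorem 4.4]{BOR}.

\begin{theorem}[The threshold at each depth]\label{thm:depth}
Let $\alpha,\beta$ be partitions and let $r_0\leq r\leq|\alpha|+|\beta|$. Then there are partitions $\gamma$ of $r$ with $\gb(\alpha,\beta,\gamma)>0$, and
\[
\max\{\stab(\alpha,\beta,\gamma) : |\gamma|=r,\ \gb(\alpha,\beta,\gamma)>0\}=\min(r+L,\,N).
\]
\end{theorem}

Taking the maximum over $r$ gives back \eqref{eq:BOR}.

The two bounds for $\stab(\alpha,\beta,\gamma)$ in \cite[Theorems 1.4 and 1.5]{BOR} are
\[
M_1=|\gamma|+L\qquad\text{and}\qquad N_2=\lfloor S/2\rfloor .
\]
The minimum of $M_1$ over the orderings of $\alpha,\beta,\gamma$ is called $N_1$. We obtain Theorem \ref{thm:depth} by computing the increments at $M_1$ and at $S/2$. The second one is a \emph{Newell--Littlewood number}
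\[
\NL(\lambda,\mu,\nu)=\sum_{\xi,\eta,\tau}c_{\xi,\tau}^{\lambda}\,c_{\eta,\tau}^{\mu}\,c_{\xi,\eta}^{\nu}
=\sum_\tau\scalar{s_{\lambda/\tau}\,s_{\mu/\tau}}{s_\nu},
\]
that is, a stable tensor product multiplicity of the orthogonal and symplectic groups (see \cite{GOY}).

\begin{theorem}[The last increments]\label{thm:last}
Let $\alpha,\beta,\gamma$ be partitions.
\begin{enumerate}
\item Assume that $r=|\gamma|\geq r_0$. Let $\theta=\alpha\cap\beta$, and let $\alpha^+,\beta^+$ be the partitions of $r+|\theta|$ obtained from $\alpha,\beta$ by lengthening the first row. Then $\Delta_n=0$ for $n>r+L$, and
\[
\Delta_{r+L}=\scalar{s_{\alpha^+/\theta}*s_{\beta^+/\theta}}{s_\gamma}.
\]
\item We have $\Delta_n=0$ for $n>S/2$. If $S$ is even, then $\Delta_{S/2}=\NL(\bar\alpha,\bar\beta,\bar\gamma)$.
\end{enumerate}
\end{theorem}

The vanishing statements are the bounds of \cite{BOR}. The two formulas tell exactly when the values $M_1$ and $S/2$ are attained.

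To go below $S/2$ we deform the Newell--Littlewood numbers. We use plethystic notation, with $\sigma[X]=\sum_{k\geq0}h_k[X]$. For three alphabets $X,Y,Z$, let
\[
E_1=X+Y+Z,\qquad E_2=XY+XZ+YZ,\qquad E_3=XYZ .
\]

\begin{defi}[$D$ and $N_3$]
Define polynomials $P_{\lambda,\mu,\nu}(q)$ by
\begin{equation}\label{eq:P}
\sum_{\lambda,\mu,\nu}P_{\lambda,\mu,\nu}(q)\,s_\lambda[X]s_\mu[Y]s_\nu[Z]
=\sigma\big[(q+q^3)E_1+(1+q^2)E_2+qE_3\big].
\end{equation}
The \emph{defect} $D(\lambda,\mu,\nu)$ is the least exponent of $q$ in $P_{\lambda,\mu,\nu}$, or $\infty$ if this polynomial is zero. Set
\[
N_3(\alpha,\beta,\gamma)=\frac{|\alpha|+|\beta|+|\gamma|+\alpha_1+\beta_1+\gamma_1-D(\bar\alpha,\bar\beta,\bar\gamma)}{2}.
\]
\end{defi}

The right side of \eqref{eq:P} is a product of Schur positive series, so $P_{\lambda,\mu,\nu}$ has nonnegative coefficients. Its constant term is $\NL(\lambda,\mu,\nu)$, by the Cauchy identity. All its exponents have the parity of $|\lambda|+|\mu|+|\nu|$, so $N_3$ is an integer or $-\infty$. The numbers $P_{\lambda,\mu,\nu}(1)$ are the coefficients $A_{\lambda,\mu,\nu}$ of Briand, Rattan and Rosas \cite{BRR}, which govern the linear growth of the reduced Kronecker coefficients.

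\begin{theorem}[The threshold of a single coefficient]\label{thm:N3}
Let $\alpha,\beta,\gamma$ be partitions.
\begin{enumerate}
\item If $\gb(\alpha,\beta,\gamma)>0$, then $\stab(\alpha,\beta,\gamma)\leq N_3$.
\item Assume that $\min(\alpha_1-\alpha_2,\beta_1-\beta_2,\gamma_1-\gamma_2)\geq D(\bar\alpha,\bar\beta,\bar\gamma)$. Then $\gb(\alpha,\beta,\gamma)>0$ if and only if $N_3\geq n_0$, and in that case
\[
\stab(\alpha,\beta,\gamma)=N_3 .
\]
\end{enumerate}
\end{theorem}

It follows that $N_3$ is the best possible bound of the form $\alpha_1+\beta_1+\gamma_1+F(\bar\alpha,\bar\beta,\bar\gamma)$ (Proposition \ref{prop:compare}). For typical partitions the defect is $0$ or $1$, which gives the next result.

\begin{theorem}[Almost all triples]\label{thm:typical}
Let $\alpha,\beta,\gamma$ be independent random partitions of $m$, either all uniformly distributed or all Plancherel distributed. With probability tending to $1$ as $m\to\infty$, we have $\gb(\alpha,\beta,\gamma)>0$ and
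\[
\stab(\alpha,\beta,\gamma)=\left\lfloor\frac{|\alpha|+|\beta|+|\gamma|+\alpha_1+\beta_1+\gamma_1}{2}\right\rfloor .
\]
\end{theorem}

The worst case is very different.

\begin{theorem}\label{thm:hard}
For partitions $\alpha,\beta,\gamma$ given in unary, it is NP-hard to decide whether $\stab(\alpha,\beta,\gamma)=M_1$. This holds even under the promise that $\gb(\alpha,\beta,\gamma)>0$.
\end{theorem}

\section{The increments of the Kronecker coefficients}\label{sec:inc}

In this section we prove Theorem \ref{thm:last}, and express all the increments through the polynomials $P_{\lambda,\mu,\nu}$. We write $f^\perp$ for the adjoint of multiplication by $f$. Restriction to Young subgroups and Frobenius reciprocity give the classical identities
\begin{align}
h_a^\perp(f_1*f_2)&=\sum_{\kappa\vdash a}(s_\kappa^\perp f_1)*(s_\kappa^\perp f_2),\label{eq:res}\\
s_{\lambda/\mu}*(f_1f_2)&=\sum_{\mu\subset\phi\subset\lambda}(s_{\phi/\mu}*f_1)(s_{\lambda/\phi}*f_2).\label{eq:ind}
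\end{align}
We also need the vertex operator identity \cite[I.5, Ex.~29]{Macdonald}, which was applied to stability questions in \cite{Thibon,BRR}:
\begin{equation}\label{eq:vertex}
\sum_{a\in\mathbb Z}s_{(a,\lambda)}[X]\,z^a=\sigma[zX]\,s_\lambda[X-1/z].
\end{equation}
Setting $z=1$ and taking adjoints, we get, for $F$ homogeneous of degree $n$,
\begin{equation}\label{eq:adjoint}
\sum_\gamma\scalar{F}{s_{\gamma[n]}}\,s_\gamma[X]=\sigma[-X]\,F[X+1].
\end{equation}

The first proof uses \eqref{eq:res} in the manner of Dvir's work on extreme constituents \cite{Dvir}.

\begin{proof}[Proof of Theorem \ref{thm:last}(1)]
We may assume that $\alpha_1\geq\beta_1$, so that $L=|\theta|+\alpha_1$. Put $T_{k,j}=h_{k-j}^\perp(s_{\alpha[k]}*s_{\beta[k]})$, which has degree $j$. By \eqref{eq:adjoint},
\begin{equation}\label{eq:T}
\sum_{\gamma\vdash r}\Delta_n(\alpha,\beta,\gamma)\,s_\gamma=\sum_{j=0}^r(-1)^{r-j}e_{r-j}\,(T_{n,j}-T_{n-1,j}).
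\end{equation}

Let $n\geq r+L$, $k\in\{n-1,n\}$, $j\leq r$ and $\tau\subset\theta$. Since $r\geq r_0$, we have $n\geq\max(\|\alpha\|,\|\beta\|)$. The first entry $c=k-j-|\tau|$ of $\tau[k-j]$ satisfies $c\geq\alpha_1-1$, with equality only when
\begin{equation}\label{eq:extreme}
n=r+L,\qquad k=n-1,\qquad j=r,\qquad\tau=\theta .
\end{equation}
So each of $\alpha[k]$, $\beta[k]$, $\tau[k-j]$ either is a partition or has its first entry one less than its second. In the latter case its Schur function is zero. Hence \eqref{eq:res} gives
\[
T_{k,j}=\sum_{\tau\subset\theta}\big(s_{\tau[k-j]}^\perp s_{\alpha[k]}\big)*\big(s_{\tau[k-j]}^\perp s_{\beta[k]}\big).
\]

We compute the factors with the determinant $s_\kappa^\perp s_\lambda=\det(h_{\lambda_a-\kappa_b-a+b})$. It remains valid in the degenerate cases above, where it has two equal rows or two equal columns. For $s_{\tau[k-j]}^\perp s_{\alpha[k]}$, the first column is
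\[
h_{j+|\tau|-|\alpha|},\quad h_{\alpha_1-c-1},\quad h_{\alpha_2-c-2},\quad\ldots
\]
If $c\geq\alpha_1$, only the top entry can be nonzero. The determinant is then $h_{j+|\tau|-|\alpha|}\,s_{\alpha/\tau}$, which does not depend on $k$. In case \eqref{eq:extreme}, the second entry is $1$ and the later ones vanish, so the determinant is
\[
h_{r+|\theta|-|\alpha|}\,s_{\alpha/\theta}-s_{\alpha^+/\theta}.
\]
Likewise, the factor for $\beta$ is $h_{j+|\tau|-|\beta|}\,s_{\beta/\tau}$ whenever $c\geq\beta_1$.

Therefore everything cancels in \eqref{eq:T}, except when $n=r+L$, where the terms with $j=r$ and $\tau=\theta$ remain. Put $A=h_{r+|\theta|-|\alpha|}\,s_{\alpha/\theta}$. Since $\theta_1=\beta_1$, we have $h_{r+|\theta|-|\beta|}\,s_{\beta/\theta}=s_{\beta^+/\theta}$. So the remaining term of $T_{n,r}$ is $A*s_{\beta^+/\theta}$. If $\alpha_1>\beta_1$, the remaining term of $T_{n-1,r}$ is $(A-s_{\alpha^+/\theta})*s_{\beta^+/\theta}$. If $\alpha_1=\beta_1$, then $A=s_{\alpha^+/\theta}$ and that term is zero. In both cases the difference is $s_{\alpha^+/\theta}*s_{\beta^+/\theta}$.
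\end{proof}

For $i\geq1$ let $d_i(\alpha)=\alpha_1-\alpha_i+i-1$.

\begin{proposition}\label{prop:master}
For all partitions $\alpha,\beta,\gamma$,
\[
\sum_n\Delta_n\,q^{S-2n}=\frac1{1-q^4}\sum_{i,j,l\geq1}(-1)^{i+j+l-3}\,q^{d_i(\alpha)+d_j(\beta)+d_l(\gamma)}\,P_{\alpha^{\dagger i},\beta^{\dagger j},\gamma^{\dagger l}}(q).
\]
\end{proposition}

\begin{proof}
The number $g_n$ is the scalar product of $h_n[XYZ]$ with $s_{\alpha[n]}[X]s_{\beta[n]}[Y]s_{\gamma[n]}[Z]$. Apply \eqref{eq:adjoint} in each alphabet. We find that $\sum_n g_nt^n$ is the coefficient of $s_\alpha[X]s_\beta[Y]s_\gamma[Z]$ in
\[
\sigma[t(1+X)(1+Y)(1+Z)-E_1]=\frac{1}{1-t}\,\sigma[(t-1)E_1+tE_2+tE_3].
\]
Multiply by $1-t$, put $t=q^{-2}$, and multiply each alphabet by $q$. Then $\sum_n\Delta_nq^{|\alpha|+|\beta|+|\gamma|-2n}$ is the coefficient of $s_\alpha[X]s_\beta[Y]s_\gamma[Z]$ in
\begin{equation}\label{eq:series}
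\sigma[E_1/q]\;\sigma[-qE_1+E_2+qE_3].
\end{equation}

Let $H=q^4+(q+q^3)E_1+(1+q^2)E_2+qE_3$. Replacing $X,Y,Z$ by $X-q,Y-q,Z-q$ turns $E_1,E_2,E_3$ into
\[
E_1-3q,\qquad E_2-2qE_1+3q^2,\qquad E_3-qE_2+q^2E_1-q^3 .
\]
Hence it turns $H$ into $-qE_1+E_2+qE_3$. This substitution preserves the total degree in $q,X,Y,Z$, so it may be applied to formal series. The Schur coefficients of $\sigma[H]$ are $P_{\lambda,\mu,\nu}/(1-q^4)$. By \eqref{eq:vertex} with $z=1/q$, the series \eqref{eq:series} therefore equals
\[
\sum_{\lambda,\mu,\nu}\frac{P_{\lambda,\mu,\nu}(q)}{1-q^4}\sum_{a,b,c\in\mathbb Z}q^{-a-b-c}\,s_{(a,\lambda)}[X]\,s_{(b,\mu)}[Y]\,s_{(c,\nu)}[Z].
\]
Reordering the Jacobi--Trudi determinant shows that $\scalar{s_{(a,\lambda)}}{s_\alpha}=(-1)^{i-1}$ if $a=\alpha_i-i+1$ and $\lambda=\alpha^{\dagger i}$ for some $i\geq1$, and that this scalar product is zero otherwise. Extract the coefficient of $s_\alpha[X]s_\beta[Y]s_\gamma[Z]$ and multiply it by $q^{\alpha_1+\beta_1+\gamma_1}$.
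\end{proof}

\begin{corollary}\label{cor:window}
If $S-2n\leq\min(\alpha_1-\alpha_2,\beta_1-\beta_2,\gamma_1-\gamma_2)$, then $\Delta_n$ is the coefficient of $q^{S-2n}$ in $P_{\bar\alpha,\bar\beta,\bar\gamma}(q)/(1-q^4)$.
\end{corollary}

\begin{proof}
We have $d_1(\alpha)=0$, and $d_i(\alpha)>\alpha_1-\alpha_2$ for $i\geq2$. So only the term $i=j=l=1$ contributes.
\end{proof}

Theorem \ref{thm:last}(2) is the case $S-2n\leq0$ of this corollary.

\section{Stability: The Kronecker product, depth by depth}\label{sec:product}

To use Theorem \ref{thm:last}, we must find a positive increment at a degree $n$ for which $\gamma[n]$ is a partition.

\begin{lemma}\label{lem:narrow}
In the notation of Theorem \ref{thm:last}(1), let $r_0\leq r\leq N-L$. Then $s_{\alpha^+/\theta}*s_{\beta^+/\theta}$ has a constituent $s_\gamma$ with $\gamma_1\leq L$.
\end{lemma}

\begin{proof}
Assume that $\alpha_1\geq\beta_1$, and put $j=r-|\beta/\theta|\geq0$. Then $s_{\beta^+/\theta}=h_js_{\beta/\theta}$, and \eqref{eq:ind} gives
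\begin{equation}\label{eq:split}
s_{\alpha^+/\theta}*s_{\beta^+/\theta}=\sum_{\theta\subset\phi\subset\alpha^+,\ |\phi/\theta|=j}s_{\phi/\theta}\,\big(s_{\alpha^+/\phi}*s_{\beta/\theta}\big).
\end{equation}
All the summands are Schur positive.

We choose $\phi$ so that each row of $\phi/\theta$ has at most $L$ cells. If $j\leq|\alpha/\theta|$, any $\phi\subset\alpha$ in the sum will do, since $\alpha_1\leq L$. Otherwise take $\phi=\alpha+(j-|\alpha/\theta|)$. Only the first row of $\phi/\theta$ needs checking. Since $N-2L=|\bar\alpha/\bar\theta|+|\beta/\theta|$, its length is
\[
j-|\bar\alpha/\bar\theta|=r-(N-2L)\leq L .
\]
Let $\xi$ be the partition formed by the row lengths of $\phi/\theta$. By the Littlewood--Richardson rule, $s_\xi$ occurs in $s_{\phi/\theta}$.

The shapes $\alpha^+/\phi$ and $\beta/\theta$ have the same size, so $s_{\alpha^+/\phi}*s_{\beta/\theta}$ has a constituent $s_\zeta$. Then $g(\lambda,\mu,\zeta)>0$ for some $\lambda\subset\alpha^+$ and $\mu\subset\beta$. By \cite[Theorem 1.6]{Dvir}, this forces $\zeta_1\leq|\lambda\cap\mu|$. As $\alpha^+\cap\beta=\theta$, we get $\zeta_1\leq|\theta|\leq L$.

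Take $\gamma=\xi\cup\zeta$. Then $\gamma_1\leq L$, and $s_\gamma$ occurs in $s_\xi s_\zeta$, hence in \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Let $|\gamma|=r$, $\gb(\alpha,\beta,\gamma)>0$ and $n=\stab(\alpha,\beta,\gamma)$. By \eqref{eq:last} and Theorem \ref{thm:last}, we have $n\leq r+L$ and $2n\leq N+\|\gamma\|\leq N+n$. Thus $n\leq\min(r+L,N)$. It remains to find $\gamma\vdash r$ such that $n_0\leq\min(r+L,N)$ and the increment at $\min(r+L,N)$ is positive.

If $r\leq N-L$, take $\gamma$ from Lemma \ref{lem:narrow}. Then $\Delta_{r+L}>0$ by Theorem \ref{thm:last}(1). Also $n_0\leq r+L$, because $\gamma_1\leq L$ and $r\geq r_0$.

If $r\geq N-L$, then
\[
0\leq|\alpha|+|\beta|-r\leq L-\alpha_1-\beta_1=|\bar\alpha\cap\bar\beta| .
\]
Choose a partition $\tau\subset\bar\alpha\cap\bar\beta$ of weight $|\alpha|+|\beta|-r$ and a constituent $s_\nu$ of $s_{\bar\alpha/\tau}\,s_{\bar\beta/\tau}$. Since $\nu_1\leq\alpha_2+\beta_2$, the sequence $\gamma=(\alpha_1+\beta_1+|\tau|,\nu_1,\nu_2,\ldots)$ is a partition. It satisfies $|\gamma|=r$ and $\|\gamma\|=N$, so $n_0=S/2=N$. By Theorem \ref{thm:last}(2), $\Delta_N=\NL(\bar\alpha,\bar\beta,\nu)>0$.
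\end{proof}

\section{Positivity of Newell--Littlewood numbers}\label{sec:NL}

Gao, Orelowitz and Yong \cite{GOY} proved that $\NL(\lambda,\lambda,\lambda)>0$ when $|\lambda|$ is even. For Theorem \ref{thm:typical} we need a version for three partitions that are only roughly equal. We cut the diagrams into pieces and use a semigroup property, as Luo and Sellke \cite{LuoSellke} did for Kronecker coefficients.

Let $\mathcal N$ be the set of triples with $\NL>0$. The triples with positive Littlewood--Richardson coefficient are closed under addition and under conjugation, so the same holds for $\mathcal N$. Consequently $\mathcal N$ is also closed under $\cup$.

Call a triple of nonnegative integers \emph{triangular} if each entry is at most the sum of the other two. Call it \emph{$\varepsilon$-balanced} if its maximum is at most $1+\varepsilon$ times its minimum. A $1$-balanced triple is triangular. A triple of integers, or of partitions, is \emph{even} or \emph{odd} according to its total weight.

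\begin{lemma}\label{lem:rows}
An even triple of partitions lies in $\mathcal N$ if it is a union of triangular triples of single rows, or a sum of triangular triples of single columns.
\end{lemma}

\begin{proof}
By conjugation it is enough to treat rows. An even triangular triple of rows lies in $\mathcal N$: take single rows for $\xi,\eta,\tau$. Subtracting $(1,1,1)$ from an odd triangular triple leaves an even triangular triple. So a union of two odd triangular triples is the sum of $((1,1),(1,1),(1,1))\in\mathcal N$ and a union of two even ones. Finally, the odd triples can be paired, since their number is even.
\end{proof}

\begin{proposition}\label{prop:NL}
Let $0<\varepsilon\leq1/2$, and let $w,p,K$ be positive integers with $\varepsilon K+2\leq p\leq K$. Let $(\lambda,\mu,\nu)$ be an even triple of partitions such that:
\begin{enumerate}
\item the row triples $(\lambda_i,\mu_i,\nu_i)$ for $i\leq K$ and the column triples $(\lambda'_j,\mu'_j,\nu'_j)$ for $j\leq3w$ are $\varepsilon$-balanced;
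\item $\lambda_p,\mu_p,\nu_p\geq6w$ and $\lambda_{K+1},\mu_{K+1},\nu_{K+1}<w$.
\end{enumerate}
Then $\NL(\lambda,\mu,\nu)>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rows} and closure under $\cup$, we may discard any set of triangular row triples of even total weight. Among the row triples with $p<i\leq K$, discard the even ones, and discard the odd ones in pairs. At most one survives.

If one survives and has an entry less than $2w$, put $W=3w$; all its entries are then less than $W$. Otherwise put $W=w$. Every remaining row triple is now either \emph{short}, with all entries less than $W$, or \emph{long}, meaning $\varepsilon$-balanced with all entries at least $2W$. The first $p$ row triples are long.

If the number of long triples is even and one of them is even, discard that one too. Let $t\geq p-1$ be the number of long triples left. Either $t$ is odd, or $t$ is even and all the long triples are odd.

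For $v\in\{W-1,W\}$, cut the three remaining diagrams after column $v$. This writes the remaining triple as a sum $\mathcal C+\mathcal R$ of a left and a right part. The weight of $\mathcal R$ is that of the long triples minus $3vt$. By the preceding paragraph, it is even for at least one choice of $v$. Fix such a $v$. Then $\mathcal C$ is even as well.

If a long triple has minimum $a$ and maximum $b$, then $v\leq a/2$, so $b-v\leq\frac32a-v\leq2(a-v)$. Thus $\mathcal R$ is a union of triangular triples of rows, and $\mathcal R\in\mathcal N$.

Now let $j\leq v$, and put $y=\max(0,\min(\lambda'_j,\mu'_j,\nu'_j)-K)$. In each diagram of $\mathcal C$, column $j$ meets the $t$ long rows, the rows of index greater than $K$ and length at least $j$, and at most one other row. So the three heights lie between $t+y$ and $t+1+\varepsilon K+(1+\varepsilon)y$. Since $t\geq\varepsilon K+1$, they form a $1$-balanced triple. Hence $\mathcal C\in\mathcal N$ by Lemma \ref{lem:rows}, and $\mathcal C+\mathcal R\in\mathcal N$.
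\end{proof}

\section{Stability: Single coefficients}\label{sec:coeff}

We now prove Theorems \ref{thm:N3}, \ref{thm:typical} and \ref{thm:hard}. The next lemma adapts to the increments the usual proof of the semigroup property by multiplication of highest weight vectors (compare \cite{Brion,CHM}).

\begin{lemma}\label{lem:mono}
If $n\geq n_0$, then $\Delta_n(\alpha,\beta,\gamma)\leq\Delta_{n+3}(\alpha+(1),\beta+(1),\gamma+(1))$.
\end{lemma}

\begin{proof}
Take $d$ large, and let $R$ be the algebra of invariants of the upper unitriangular subgroup of $GL_d\times GL_d\times GL_d$ in the polynomial ring $\operatorname{Sym}(\mathbb C^d\otimes\mathbb C^d\otimes\mathbb C^d)$. It is graded by triples of weights. The component of weight $(\lambda,\mu,\nu)$ has dimension $g(\lambda,\mu,\nu)$ if the three weights are partitions, and is zero otherwise.

Let $x\in R$ be the variable of weight $((1),(1),(1))$. It generates a prime ideal of the polynomial ring, whose intersection with $R$ is $xR$. So $R/xR$ is a domain. For $n\geq n_0$, its component of weight $(\alpha[n],\beta[n],\gamma[n])$ has dimension $\Delta_n$. In particular, the component of weight $((2,1),(2,1),(2,1))$ has dimension $1-0=1$. Multiplication by a nonzero element of that component is injective, and $\alpha[n]+(2,1)=(\alpha+(1))[n+3]$.
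\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N3}]
Write $D=D(\bar\alpha,\bar\beta,\bar\gamma)$ and let $n\geq n_0$. The operation in Lemma \ref{lem:mono} preserves $\bar\alpha,\bar\beta,\bar\gamma$ and $S-2n$. It increases each of $\alpha_1-\alpha_2$, $\beta_1-\beta_2$, $\gamma_1-\gamma_2$ by one. After enough repetitions Corollary \ref{cor:window} applies. Hence $\Delta_n$ is at most the coefficient of $q^{S-2n}$ in $P_{\bar\alpha,\bar\beta,\bar\gamma}/(1-q^4)$. That coefficient is zero when $S-2n<D$, that is, when $n>N_3$. With \eqref{eq:last}, this proves (1).

By (1), $\gb(\alpha,\beta,\gamma)>0$ implies $N_3\geq n_0$. Under the hypothesis of (2), Corollary \ref{cor:window} shows that $\Delta_{N_3}$ is the coefficient of $q^D$ in $P_{\bar\alpha,\bar\beta,\bar\gamma}$, which is positive. So $N_3\geq n_0$ implies $\gb(\alpha,\beta,\gamma)>0$ and $\stab(\alpha,\beta,\gamma)=N_3$.
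\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
We use two known properties of a random partition $\alpha$ of $m$. Let $\psi$ be the limit shape.
\begin{itemize}
\item[(a)] For each $x>0$ with $\psi(x)>0$, the ratio $\alpha_i/(\sqrt m\,\psi(i/\sqrt m))$ tends to $1$ in probability, uniformly for $1\leq i\leq x\sqrt m$.
\item[(b)] The probability that $\alpha_1=\alpha_2$ tends to $0$.
\end{itemize}

For the uniform measure, $\psi(x)=-\frac{\sqrt6}{\pi}\log(1-e^{-\pi x/\sqrt6})$. Szalay and Tur\'an \cite{ST} proved (a) in the range $i\geq\log^6m$. It extends to smaller $i$ by monotonicity, because $\alpha_1\sim\frac{\sqrt6}{2\pi}\sqrt m\log m$ in probability \cite{EL}, and $\sqrt m\,\psi(i/\sqrt m)$ has the same asymptotics for $1\leq i\leq\lceil\log^6m\rceil$. The probability in (b) is $1-p(m-1)/p(m)$, where $p(m)$ is the number of partitions of $m$, and this tends to $0$.

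For the Plancherel measure, $\psi$ is a decreasing homeomorphism of $[0,2]$. Property (a) follows from the limit shape theorem together with $\alpha_1/\sqrt m\to2$ \cite{LS,VK}. Property (b) holds because $(\alpha_1,\alpha_2)$, centered and rescaled, converges in law to the two largest points of the Airy process \cite{BOO}, which are almost surely distinct.

Both measures are invariant under conjugation, so (a) also holds for columns. In both cases $\psi(1)>0$, and there are $0<x_1<x_2$ with $\psi(x_1)=7/4$ and $\psi(x_2)=1/8$. Put
\[
w=\lfloor\sqrt m/4\rfloor,\qquad p=\lfloor x_1\sqrt m\rfloor,\qquad K=\lfloor x_2\sqrt m\rfloor,\qquad\varepsilon=\frac{x_1}{2x_2}.
\]
Let $\lambda=\bar\alpha$ if $S$ is even, and let $\lambda$ be $\bar\alpha$ with a corner cell removed if $S$ is odd. By (a), with probability tending to $1$, the even triple $(\lambda,\bar\beta,\bar\gamma)$ satisfies the hypotheses of Proposition \ref{prop:NL}. Then $\NL(\lambda,\bar\beta,\bar\gamma)>0$.

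If $S$ is even, this says that $D(\bar\alpha,\bar\beta,\bar\gamma)=0$. If $S$ is odd, the summand $q\,h_1[X]\,\sigma[E_2]$ of \eqref{eq:P} shows that $D(\bar\alpha,\bar\beta,\bar\gamma)=1$. In both cases $N_3=\lfloor S/2\rfloor\geq3m/2$. With probability tending to $1$ we also have $n_0\leq3m/2$, by (a), and $\alpha_1>\alpha_2$, $\beta_1>\beta_2$, $\gamma_1>\gamma_2$, by (b). Theorem \ref{thm:N3}(2) finishes the proof.
\end{proof}

In the next proof, the padding by rectangles is taken from Ikenmeyer and Panova \cite{IP}. We add a staircase to keep the reduced coefficient positive.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Deciding whether $g(\xi,\eta,\kappa)>0$, for partitions of $m\geq1$ given in unary, is NP-hard \cite{IMW}. Given such a triple, put
\[
A=(m^m)+\xi,\quad B=(m^m)+\eta,\quad\gamma=(m^2+m)\cup(m^{2m})\cup\kappa,\quad u=2m^2+m,
\]
where $(m^m)$ and $(m^{2m})$ are rectangles with $m$ columns. Then $|\gamma|=|A|+u=|B|+u$.

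Let $\tau$ have $m$ parts equal to $2mk$ for each $k=1,\ldots,u+1$. At each of its $u+2$ addable corners there is room for a rectangle with $m$ rows and $2m$ columns, and no two of these rectangles share a row or a column. Form $\theta$ by adding one cell at each of the top $u$ corners. Form $\alpha$ by adding to $\theta$ a copy of $A$ at the next corner, and $\beta$ by adding to $\theta$ a copy of $B$ at the last corner. These partitions have size polynomial in $m$. They satisfy $\alpha\cap\beta=\theta$, $\alpha_1=\beta_1$, $r_0=|A|$, and
\[
s_{\alpha/\tau}=h_1^us_A,\quad s_{\beta/\tau}=h_1^us_B,\quad s_{\alpha^+/\theta}=h_us_A,\quad s_{\beta^+/\theta}=h_us_B .
\]

We first check the promise. Littlewood's formula \cite[Lemma 2.1]{BOR} writes $\gb(\alpha,\beta,\gamma)$ as a sum of nonnegative terms, and implies
\[
\gb(\alpha,\beta,\gamma)\geq\scalar{s_{\alpha/\tau}*s_{\beta/\tau}}{s_\gamma}.
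\]
By \eqref{eq:ind}, the right side is at least $\scalar{h_1^u\,(s_A*s_B)}{s_\gamma}$. Pick $\zeta$ with $g(\xi,\eta,\zeta)>0$. The product $s_{(m^m)}*s_{(m^m)}$ contains $h_{m^2}$, and the triples with positive Kronecker coefficient are closed under addition \cite{CHM}. So $s_A*s_B$ has a constituent of shape $(m^2+\zeta_1,\zeta_2,\zeta_3,\ldots)$. This shape is contained in $\gamma$, and therefore $\gb(\alpha,\beta,\gamma)>0$.

By Theorem \ref{thm:last}(1), $\Delta_{M_1}=\scalar{(h_us_A)*(h_us_B)}{s_\gamma}$. This is the coefficient of $s_A[X]s_B[Y]$ in $s_\gamma[1+X+Y+XY]$, and we may take $m$ variables in each of $X$ and $Y$. The alphabet $1+X+Y+XY$ then has one letter of degree $0$, $2m$ letters of degree $1$, and $m^2$ letters of degree $2$. Order them by degree. A semistandard tableau of shape $\gamma$ has minimal degree exactly when its first row uses the letter of degree $0$ and its next $2m$ rows use letters of degree $1$. So the component of lowest degree of $s_\gamma[1+X+Y+XY]$ is
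\[
(x_1\cdots x_m\,y_1\cdots y_m)^m\,s_\kappa[XY].
\]
Its degree is $2m^2+2m=|A|+|B|$, whence $\Delta_{M_1}=g(\xi,\eta,\kappa)$. By \eqref{eq:last} and Theorem \ref{thm:last}(1), $n_0\leq\stab(\alpha,\beta,\gamma)\leq M_1$, and the last inequality is an equality if and only if $g(\xi,\eta,\kappa)>0$.
\end{proof}

It remains to compare $N_3$ with the earlier bounds. Brion's bound is $|\alpha|+|\beta|+\gamma_1$. For nonempty $\alpha,\beta$, with $a=\ell(\alpha)+1$ and $b=\ell(\beta)+1$, Pelletier's bound \cite[Theorem 1.4]{Pelletier} reads, in our notation,
\[
\left\lceil\frac12\Big(\|\alpha\|+\|\beta\|+2\gamma_1-2\gamma_{ab-1}+\sum_{k=1}^{a+b-4}(\gamma_{k+1}-\gamma_{ab-k-1})\Big)\right\rceil .
\]

\begin{proposition}\label{prop:compare}
Let $F$ be a function such that
\[
\stab(\alpha,\beta,\gamma)\leq\alpha_1+\beta_1+\gamma_1+F(\bar\alpha,\bar\beta,\bar\gamma)
\]
for all nonempty $\alpha,\beta,\gamma$ with $\gb(\alpha,\beta,\gamma)>0$. Then $N_3\leq\alpha_1+\beta_1+\gamma_1+F(\bar\alpha,\bar\beta,\bar\gamma)$ for all triples. In particular, $N_3$ never exceeds $N_1$, $N_2$, Vallejo's bound, or the bounds of Brion and Pelletier above.
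\end{proposition}

\begin{proof}
We may assume that the defect is finite. Add $k$ to each of $\alpha_1,\beta_1,\gamma_1$. Both sides of the claimed inequality grow by $3k$, while $n_0$ grows by $2k$. For large $k$, Theorem \ref{thm:N3}(2) shows that the reduced coefficient is positive and that $N_3$ is its threshold. The inequality follows.

The bounds $M_1$ and $N_2$, and those of Brion and Pelletier, all have the stated form. Vallejo's bound is at least $N_1$, by \cite[Proposition 5.2]{BOR}.
\end{proof}

\begin{exa}[An unbounded gain]
For $k\geq2$, let $\alpha=\beta=(4k,3k,1)$ and $\gamma=(4k,3k,k,k)$. We claim that the defect is $k-2$.

In the argument of $\sigma$ in \eqref{eq:P}, every term containing $Z$, other than $XZ$ and $YZ$, is divisible by $q$. So if $q^d$ occurs in $P_{\bar\alpha,\bar\beta,\bar\gamma}$, there are $\rho\subset\bar\gamma$ and $\xi,\eta\subset(3k,1)$ with $|\bar\gamma/\rho|\leq d$ and $c_{\xi,\eta}^\rho>0$. Weyl's inequality $\rho_3\leq\xi_2+\eta_2\leq2$ gives $d\geq k-2$. Equality is reached with $\rho=(3k,k,2)$ and $\xi=\eta=(2k,1)$, using $h_k[X]h_k[Y]$ from $\sigma[XY]$ and $q^{k-2}h_{k-2}[Z]$ from $\sigma[qZ]$.

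Theorem \ref{thm:N3} now gives $\stab(\alpha,\beta,\gamma)=17k+2$. The best of the earlier bounds listed in Proposition \ref{prop:compare} is $N_2=\lfloor35k/2\rfloor+1$.
\end{exa}

\begin{exa}[Two two-row shapes]
Let $\alpha$ and $\beta$ have one row each. Then $P_{\bar\alpha,\bar\beta,\bar\gamma}=s_{\bar\gamma}(q,q^3)$. For $\ell(\gamma)\leq3$ the defect is $\gamma_2+3\gamma_3$, and
\[
N_3=\alpha_1+\beta_1+\gamma_1-\gamma_3 .
\]
This is the exact value reported in \cite[Section 5]{BOR} for this family when the reduced coefficient is positive.

The same family shows that the hypothesis of Theorem \ref{thm:N3}(2) cannot simply be dropped. For $\alpha=(3)$, $\beta=(6)$, $\gamma=(4,4)$ we have $N_3=13>n_0=12$. However, the reduced coefficient is zero, since its positivity would require $\gamma_2\leq3$ by \cite[Theorem 4.3]{BOR}.
\end{exa}

\end{document}
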